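\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\p}{\partial}
\newcommand{\Div}{\nabla\!\cdot\!}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\mathfrak d}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Nwogu's equations in a basin with variable bottom:\\ Well-posed and ill-posed wall-boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended Boussinesq equations of Nwogu are a standard model for water waves in harbors and coastal basins. They are studied here in their original form: two horizontal dimensions, variable depth, the full convective term, and no regularization. First, we prove that if the normal velocity and the normal mass flux vanish at the wall, then the nonlinear initial-boundary value problem is locally well-posed in the sense of Hadamard. This holds in every smooth basin, over every smooth bottom of positive depth, and for smooth compatible data of any size. Then, we show that the choice of wall condition is decisive. The Neumann conditions for the surface elevation and for the divergence of the velocity, which are suggested by the Euler equations and are equivalent to the flux condition for linear waves over a flat bottom, make the problem ill-posed over arbitrarily gentle slopes. For Nwogu's choice of parameters, this happens in every smooth basin whose bottom is a slightly inclined plane.
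\end{abstract}

\section{Introduction}

Boussinesq systems approximate the Euler equations for long water waves of small amplitude. In 1993, Nwogu \cite{Nw} observed that their linear dispersion relation improves considerably if the horizontal velocity is measured at a suitable fraction of the depth. The resulting system became one of the basic tools of coastal engineering \cite{WK,WB}. Its applications involve a bounded two-dimensional region, reflecting walls and a variable bottom, and one would like to know which boundary conditions determine the motion in that setting.

Let $\Omega\subset\mathbb R^2$ be a bounded, connected domain with smooth boundary and outward unit normal $n$, and let $h\in C^\infty(\overline\Omega)$, $h>0$, be the depth at rest. After gravity and the small parameters have been scaled out, Nwogu's equations for the surface elevation $\eta$ and the horizontal velocity $u$ at the level $-\theta h$ read
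\begin{equation}\label{nw}
\begin{aligned}
\eta_t+\Div\big[(h+\eta)u+\cS u\big]&=f,\\
\cT u_t+\nabla\eta+(u\cdot\nabla)u&=g,
\end{aligned}
\end{equation}
where $f,g$ are given sources, such as an internal wave maker or a surface pressure gradient, and
\begin{equation}\label{ST}
\begin{aligned}
\cS u&=\big(\tfrac{\theta^2}2-\tfrac16\big)h^3\nabla(\Div u)+\big(\tfrac12-\theta\big)h^2\nabla(\Div(hu)),\\
\cT u&=u+\tfrac{\theta^2}2h^2\nabla(\Div u)-\theta h\nabla(\Div(hu)).
\end{aligned}
\end{equation}
For $h=1$ and in one dimension, this is the member of the $abcd$ family \cite{BCS1} with
\[
d=\theta-\tfrac{\theta^2}{2},\qquad a=\tfrac13-d,
\]
and with the other two coefficients equal to zero. Throughout, we assume
\begin{equation}\label{range}
1-\tfrac1{\sqrt3}<\theta<\tfrac23 .
\end{equation}
The lower bound is the usual requirement $a<0$. The range contains Nwogu's value $\theta\approx0.531$ and the Pad\'e value $\theta=1-1/\sqrt5$.

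Over a flat bottom, the Cauchy problem for the $abcd$-systems is studied in \cite{BCS2,SX}. Large bottom variations in the whole space are treated in \cite{Cha,MG,DI} for other Boussinesq systems, notably that of Peregrine. On an interval, Lannes and Rigal \cite{LR} handle variable depth and general boundary conditions for the Boussinesq--Abbott system. In a two-dimensional basin with slip walls, well-posedness is known for systems of BBM-BBM and Bona--Smith type \cite{IKKM,AM}, whose mass equation contains a regularizing term. As noted in \cite{IKM,AM}, no such result has been available for Nwogu's system. Unstable modes of Boussinesq models over non-uniform depth were reported in \cite{LP}.

The closest earlier work is that of Mantzavinos and Mitsotakis \cite{MM}. They solved the linearized system on an interval with flat bottom, identified $u=u_{xx}=0$ as admissible wall conditions, and predicted that these give a well-posed problem for the original Nwogu system. They proved nonlinear well-posedness after adding a term $-b\eta_{xxt}$, $b>0$, to the mass equation, and they expected a variable bottom to be tractable as well.

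In a basin, there are several ways to extend the conditions of \cite{MM}. One may ask that neither the velocity nor the mass flux cross the wall,
\begin{equation}\label{flux}
u\cdot n=0,\qquad \cS u\cdot n=0\qquad\text{on }\p\Omega .
\end{equation}
One may instead impose, for some $\sigma\in[0,1]$,
\begin{equation}\label{bcs}
u\cdot n=0,\qquad (1-\sigma)\,h\,\p_n(\Div u)+\sigma\,\p_n(\Div(hu))=0\qquad\text{on }\p\Omega,
\end{equation}
or else
\begin{equation}\label{bce}
u\cdot n=0,\qquad \p_n\eta=0\qquad\text{on }\p\Omega .
\end{equation}
None of these conditions is new; see \cite{WK,WB} for wall conditions used in computations. The appendix of \cite{MM} derives from the Euler equations two Neumann conditions that do not involve the depth, namely \eqref{bcs} with $\sigma=0$ and \eqref{bce}. Note that \eqref{flux} is \eqref{bcs} with
\[
\sigma=\sigma_*:=(\tfrac12-\theta)/a ,
\]
and that $\sigma_*\approx0.55$ for Nwogu's value of $\theta$. For unforced linear waves over a flat bottom, all these conditions are equivalent up to a condition on the initial data. Over a variable bottom they behave very differently.

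Our first main result, Theorem \ref{thm:wp}, states that \emph{system \eqref{nw} with the conditions \eqref{flux} is locally well-posed for smooth compatible data}. No restriction is placed on the size of the data, on the slope or curvature of the bottom, on the shape of the basin, or on the vorticity. To our knowledge, this is the first well-posedness theorem for \eqref{nw} in a general basin, even over a flat bottom, and the first in two dimensions over a variable bottom.

Our second main result, Theorem \ref{thm:ip}, states that \emph{the conditions \eqref{bcs} with $\sigma\ne\sigma_*$, and the conditions \eqref{bce}, are ill-posed} as soon as a gentle bottom slope meets the wall at a suitable oblique angle. No estimate with a finite loss of derivatives holds, even for the equations linearized about the state of rest. Thus, among the conditions listed above, only the flux condition is well-posed in all basins.

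The main obstacle is that $\cT$ smooths the divergence of $u$ but not its curl, while $\Div\cS u$ contains the term $\Delta(u\cdot\nabla h)$. A sloping bottom generates vorticity, and this vorticity re-enters the mass equation at top order. We find a change of unknowns, and weights that are powers of $h$, for which the two couplings cancel. The resulting energy measures $\eta$ in the dual of $H^1$ and $u$ in $H(\mathrm{div})$. Higher derivatives are estimated in the anisotropic spaces developed for characteristic hyperbolic problems by Chen \cite{Che}, Gu\`es \cite{Gu} and Secchi \cite{Se}. Solutions are constructed with the help of the regularization used in \cite{MM}. The proof of ill-posedness follows the classical route from a growing normal mode \cite{Kr} to a high-frequency asymptotic solution \cite{La}. The new point there is the existence of the mode.

\medskip
\noindent\textbf{Structure.} Section \ref{sec:lin} treats a linear version of \eqref{nw} in which the transport velocity is given. Section \ref{sec:wp} contains the well-posedness theorem, and Section \ref{sec:ip} the ill-posedness theorem. Section \ref{sec:con} collects some concluding remarks.

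\medskip
\noindent\textbf{Notation.} The inner product and norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $H^j=H^j(\Omega)$. \emph{Smooth} means $C^\infty$ up to the boundary. A vector field $w$ is \emph{tangent} if $w\cdot n=0$ on $\p\Omega$. A function is \emph{flat} if it vanishes to infinite order at $t=0$. For $q\in L^2$, let $Rq\in H^2$ be the solution of $\chi-\Delta\chi=q$, $\p_n\chi=0$, and put
\[
\|q\|_*=(q,Rq)^{1/2}=\|Rq\|_{H^1}.
\]
This is the norm of the dual of $H^1$. Multiplication by a smooth function is bounded in this norm, and Poincar\'e's inequality gives $\|q\|\lesssim\|\nabla q\|+\|q\|_*$. The constants implicit in $\lesssim$ and $\simeq$ depend only on $\Omega$, $h$, $\theta$ and the number of derivatives involved.

\section{The linear problem}\label{sec:lin}

\subsection{Reformulation of the system}

Introduce the constants
\[
\gamma=\frac{\theta}{d}=\frac2{2-\theta},\qquad k=2-\gamma,\qquad \kappa=\theta(\gamma-1),\qquad c=-\frac ad,\qquad\beta=\frac12-\frac\gamma3 .
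\]
By \eqref{range}, all of them are positive. Define
\begin{equation}\label{defs}
r=d\,h^k\,\Div(h^\gamma u),\qquad \Phi=chr-\beta h^2\,u\cdot\nabla h,\qquad e=\frac{k\nabla h}{h},\qquad M=I+\kappa\nabla h\otimes\nabla h .
\end{equation}

\begin{lemma}\label{lem:alg}
We have $\cT u=Mu+er-\nabla r$ and $hu+\cS u=-\nabla\Phi+\ell$, where $\ell$ is a linear function of the values of $(r,u)$ with smooth coefficients.
\end{lemma}

\begin{proof}
Let $q=\Div u$ and $s=u\cdot\nabla h$. Then $r=dh^2q+\theta hs$ and $\nabla(\Div(hu))=h\nabla q+q\nabla h+\nabla s$. Hence
\begin{align*}
\cT u&=u-dh^2\nabla q-\theta h\nabla s-\theta hq\nabla h,\\
\nabla r-er&=dh^2\nabla q+\theta h\nabla s+\theta hq\nabla h+\kappa s\nabla h,
\end{align*}
and the first identity follows by addition. Modulo terms linear in $(r,u)$,
\[
\cS u\equiv ah^3\nabla q+(\tfrac12-\theta)h^2\nabla s\equiv-ch\nabla r+(\tfrac12-\theta-a\gamma)h^2\nabla s .
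\]
Since $\frac12-\theta-a\gamma=\beta$, the second identity follows.
\end{proof}

We set $\psi=\eta-r_t$ and study, for $0\le b\le\frac12$, the system
\begin{subequations}\label{L}
\begin{align}
&\eta_t+\Div J=f,\qquad J=-\nabla\Phi_b+\ell+F,\qquad\Phi_b=\Phi+b\eta_t,\label{La}\\
&r_t=\eta-\psi,\label{Lb}\\
&Mu_t+er_t+\nabla\psi=G,\label{Lc}\\
&r=d\,h^k\,\Div(h^\gamma u),\qquad u\cdot n=J\cdot n=0\ \text{ on }\p\Omega .\label{Ld}
\end{align}
\end{subequations}
By Lemma \ref{lem:alg}, problem \eqref{nw}, \eqref{flux} is \eqref{L} with $b=0$, $F=\eta u$ and $G=g-u\cdot\nabla u$. The case $b>0$ serves only to construct solutions. Equations \eqref{Lb}--\eqref{Ld} determine $r_t$, $u_t$ and $\psi$ as follows.

\begin{lemma}\label{lem:ell}
Let $j\ge0$ and $\eta,G\in H^j$. There is a unique triple $(\dot r,\dot u,\psi)\in H^j\times H^j\times H^{j+1}$ with
\[
\dot r=\eta-\psi,\qquad M\dot u+e\dot r+\nabla\psi=G,\qquad\dot r=dh^k\Div(h^\gamma\dot u),\qquad\dot u\cdot n=0,
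\]
and it depends continuously on $(\eta,G)$. Moreover, $\|\psi\|\lesssim\|\eta\|_*+\|G\|_*$.
\end{lemma}

\begin{proof}
Put $\zeta=h^{-k}\psi$. The first two equations give $\dot u=M^{-1}(G-e\eta-h^k\nabla\zeta)$. The last two are then equivalent to
\[
(h^2M^{-1}\nabla\zeta,\nabla\phi)+\tfrac1d(\zeta,\phi)=\big(h^\gamma M^{-1}(G-e\eta),\nabla\phi\big)+\tfrac1d(h^{-k}\eta,\phi)\qquad\forall\phi\in H^1 .
\]
This is a coercive Neumann problem, so it has a unique solution, and $\zeta\in H^{j+1}$. Choose $\phi$ so that the left side equals $\|\zeta\|^2$, by solving the same Neumann problem with source $\zeta$. Then $\|\phi\|_{H^2}\lesssim\|\zeta\|$, and the right side is $\lesssim(\|G\|_*+\|\eta\|_*)\|\phi\|_{H^2}$.
\end{proof}

The case $\eta=0$ shows that $\cT$ is an isomorphism from the smooth tangent fields onto the smooth fields. We denote its inverse by $\cT^{-1}$.

\subsection{Anisotropic norms}

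Fix a smooth function $\rho$, positive in $\Omega$ and equal to the distance to $\p\Omega$ near $\p\Omega$. Fix a smooth field $N$ with $|N|\le1$ and $N=-\nabla\rho$ near $\p\Omega$, and let $\tau=N^\perp$. Put
\[
Z_0=\p_t,\qquad Z_1=\tau\cdot\nabla,\qquad Z_2=\rho\p_1,\qquad Z_3=\rho\p_2 .
\]
Every vector field $q$ satisfies
\begin{equation}\label{split}
q=(q\cdot\tau)\tau+(q\cdot N)N+(1-|N|^2)q .
\end{equation}
We write $q^\flat=\big(q\cdot N,\,(1-|N|^2)q\big)$, so that $q$ is determined by $q\cdot\tau$ and $q^\flat$. Below, a \emph{combination} is a linear combination with smooth coefficients. We shall use two elementary facts.
\begin{enumerate}
\item[(A)] If $w$ is smooth and tangent, then $w\cdot\nabla$ is a combination of $Z_1,Z_2,Z_3$, and $|w\cdot\nabla q|\lesssim\|w\|_{C^1(\overline\Omega)}\sum_{i=1}^3|Z_iq|$. This follows from \eqref{split}, since $w^\flat$ vanishes on $\p\Omega$.
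\item[(B)] $\nabla q^\flat$ is a combination of $\Div q$, $q$ and $Z_1q,Z_2q,Z_3q$. Near $\p\Omega$ this follows from $\Div q=N\cdot(N\cdot\nabla)q+\tau\cdot Z_1q$. Away from $\p\Omega$ every $\p_j$ is a combination of $Z_2,Z_3$.
\end{enumerate}

A \emph{word} is a composition of the letters $Z_0,\dots,Z_3$, each of weight one, and $\p_1,\p_2$, each of weight two. It is \emph{conormal} if it contains only the $Z_i$. Let $\mathcal W_m$ be the set of words of weight at most $m$, including the identity, and let $\mathcal Z_m\subset\mathcal W_m$ be the set of conormal ones. At a fixed time, define
\[
\|q\|_m^2=\sum_{D\in\mathcal W_m}\|Dq\|^2,\qquad[q]_m^2=\sum_{D\in\mathcal Z_m}\|Dq\|^2 .
\]
Both are zero if $m<0$. Note that they involve time derivatives. The commutator $[Z_i,Z_j]$ is a combination of the $Z$'s, and $[Z_i,\p_j]$ is a combination of $\p_1,\p_2$. Hence a word in $\mathcal W_m\setminus\mathcal Z_m$ is a combination of words $D'\p_j$ with $D'\in\mathcal W_{m-2}$, and
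\begin{equation}\label{equiv}
\|q\|_m\simeq[q]_m+\|\nabla q\|_{m-2}.
\end{equation}
Similarly, if $D\in\mathcal Z_m$, then $D\nabla-\nabla D$ is a combination of words $D'\p_j$ with $D'\in\mathcal Z_{m-1}$. The same is true of $D$ itself, unless $D$ is a power of $\p_t$.

Sobolev's inequality gives $\|q\|_{L^\infty}\lesssim\|q\|_4$. Consequently $\|qw\|_j\lesssim\|q\|_j\|w\|_j$ for $j\ge7$, and for $m\ge10$ and $D\in\mathcal W_m$,
\begin{equation}\label{prod}
\|D(qw)-wDq\|\lesssim\|w\|_{m-1}\|q\|_{m-1}+\|w\|_m\|q\|_8 .
\end{equation}
Indeed, in each term of Leibniz's formula, either $w$ carries weight at most $m-5$, or $q$ carries weight at most $4$. We put that factor in $L^\infty$.

\begin{lemma}\label{lem:tr}
Let $w(x,t)$ be a smooth tangent field.
\begin{enumerate}
\item[(i)] For a fixed smooth weight $W$,
\begin{gather*}
|(qw,\nabla Rq)|\lesssim\|w\|_{C^1(\overline\Omega)}\|q\|_*^2,\qquad\|w\cdot\nabla q\|_*\lesssim\|w\|_{C^1(\overline\Omega)}\|q\|,\\
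|(Wq,w\cdot\nabla q)|\lesssim\|w\|_{C^1(\overline\Omega)}\|q\|^2 .
\end{gather*}
\item[(ii)] If $m\ge10$ and $D\in\mathcal W_m$, then
\[
\|[D,w\cdot\nabla]q\|\lesssim\|w\|_{m-1}\|q\|_m+\|w\|_m\|q\|_{10},\qquad\|w\cdot\nabla q\|_{m-1}\lesssim\|w\|_{m-1}\|q\|_m .
\]
\item[(iii)] If $m\ge0$ and $D\in\mathcal Z_m$, then $\|[D,w\cdot\nabla]q\|+[w\cdot\nabla q]_{m-1}\le C_w[q]_m$, where $C_w$ depends on $m$ and on finitely many derivatives of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\chi=Rq$. Since $\p_n\chi=w\cdot n=0$,
\[
(qw,\nabla\chi)=(\chi,w\cdot\nabla\chi)+\sum_{i,j}(\p_iw_j,\p_i\chi\,\p_j\chi)-\tfrac12(\Div w,|\nabla\chi|^2).
\]
The other two bounds follow from one integration by parts.

(ii), (iii) Leibniz's formula gives $D(w\cdot\nabla q)=\sum w_{D'}\cdot\nabla D''q$. Here $D',D''$ run over complementary subwords of $D$, and $w_{D'}$ is the iterated Lie bracket of the letters of $D'$ with $w$. The commutator consists of the terms with $D'\ne I$. If $D'$ is conormal, then $w_{D'}$ is tangent, and (A) gives (iii).

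For (ii), let $j$ be the weight of $D'$. If $j\le1$, we use (A) and $\|w_{D'}\|_{C^1}\lesssim\|w\|_7$. If $2\le j\le m-5$, we use $\|w_{D'}\|_{L^\infty}\lesssim\|w\|_{m-1}$ and note that the weight of $\nabla D''$ does not exceed that of $D$. If $j\ge m-4$, then $D''$ has weight at most $4$, and we use $\|\nabla D''q\|_{L^\infty}\lesssim\|q\|_{10}$. This proves both inequalities.
\end{proof}

\subsection{The energy inequality}

To preserve the boundary conditions, we differentiate densities and fluxes by Lie derivatives. For $Z=Z_i$ with $i\ge1$, regarded as a vector field, put
\[
\wh Z\eta=Z\eta+(\Div Z)\eta,\qquad\wh Zq=Zq-(q\cdot\nabla)Z+(\Div Z)q
\]
for scalars $\eta$ and vector fields $q$, and let $\wh Z_0=\p_t$. Then $\Div\wh Zq=\wh Z\,\Div q$. Also, $\wh Zq$ is tangent whenever $q$ is, because the bracket of two tangent fields is tangent. For a conormal word $D$, let $\wh D$ be the result of replacing each letter $Z$ by $\wh Z$. The difference $\wh D-D$ is a combination of shorter conormal words. Define
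\begin{equation}\label{good}
\eta_D=\wh D\eta,\qquad u_D=\wh Du,\qquad r_D=\frac{D\Phi+\beta h^2u_D\cdot\nabla h}{ch}.
\end{equation}
Thus $r_D-Dr$ is a combination of shorter conormal words applied to $(r,u)$. The weight that symmetrizes the system is
\[
W=\beta h^3/k>0,\qquad\text{for which}\qquad We=\beta h^2\nabla h .
\]
We set $\langle q,q'\rangle_m=\sum_{D\in\mathcal Z_m}(W\wh Dq,\wh Dq')$ and
\[
E_m=\sum_{D\in\mathcal Z_m}\Big\{(1-b)\|\eta_D\|_*^2+b\|\eta_D\|^2+(chr_D,r_D)+(WMu_D,u_D)\Big\}.
\]
By induction on the length of the words, $\langle q,q\rangle_m\simeq[q]_m^2$ and, uniformly in $b$,
\[
E_m\simeq\sum_{D\in\mathcal Z_m}\|D\eta\|_*^2+b[\eta]_m^2+[(r,u)]_m^2 .
\]

\begin{proposition}[Energy inequality]\label{prop:en}
Let $m\ge0$ and $A_m=E_m^{1/2}+[G]_{m-1}+[F]_{m-1}+[f]_m$. Every smooth solution of \eqref{L} satisfies, uniformly in $b$,
\begin{gather}
[\eta]_{m-1}+[\psi]_{m-1}+[\nabla\psi]_{m-1}\lesssim E_m^{1/2}+[G]_{m-1},\label{e1}\\
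[\nabla\Phi_b]_{m-1}+[J]_{m-1}\lesssim A_m,\label{e2}\\
\frac12\frac{dE_m}{dt}\le C\big(A_m+\|\p_t^mG\|_*\big)^2+\sum_{D\in\mathcal Z_m}(\wh DF,\nabla R\eta_D)+\langle G,u\rangle_m .\label{e3}
\end{gather}
\end{proposition}

\begin{proof}
The bound for $[\nabla\psi]_{m-1}$ is read off from \eqref{Lc}. For $D\in\mathcal Z_{m-1}$, equation \eqref{Lb} gives $\|D\psi\|_*\le\|D\eta\|_*+\|Dr_t\|$, so Poincar\'e's inequality bounds $\|D\psi\|$. Then \eqref{Lb} bounds $[\eta]_{m-1}$, and \eqref{e1} follows.

If $D$ is conormal of length $j$, then
\begin{equation}\label{massD}
\p_t\eta_D+\Div\wh DJ=\wh Df,\qquad\wh DJ\cdot n=0,\qquad\|\wh DJ+\nabla D\Phi_b-\wh DF\|\lesssim[\nabla\Phi_b]_{j-1}+[(r,u)]_j .
\end{equation}
For $j\le m-1$ we have $\|\p_t\eta_D\|_*+\|D\Phi_b\|\lesssim E_m^{1/2}$. Testing \eqref{massD} with $D\Phi_b$ gives
\[
\|\nabla D\Phi_b\|^2\lesssim\big(A_m+[\nabla\Phi_b]_{j-1}\big)\big(A_m+\|\nabla D\Phi_b\|\big),
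\]
and \eqref{e2} follows by induction on $j$.

Now let $A=A_m+\|\p_t^mG\|_*$. We claim that $[\psi]_m\lesssim A$. All words except $\p_t^m$ are covered by \eqref{e1}. For $\p_t^m\psi$, we apply Lemma \ref{lem:ell} to the equations differentiated $m$ times in $t$.

Fix $D\in\mathcal Z_m$, and write $O(A)$ for functions whose $L^2$ norm is $\lesssim A$. Equations \eqref{Lb}--\eqref{Ld} and the bounds just obtained give
\begin{gather*}
\p_tr_D=\eta_D+O(A),\qquad M\p_tu_D+e\eta_D+\nabla D\psi=\wh DG+O(A),\\
\Div u_D=O(A),\qquad u_D\cdot n=0 .
\end{gather*}
Test the first equation with $chr_D$ and the second with $Wu_D$. We have $(\nabla D\psi,Wu_D)=-(D\psi,\Div(Wu_D))=O(A^2)$. Moreover, $chr_D-We\cdot u_D=D\Phi$ by \eqref{good}. Therefore
\begin{equation}\label{id1}
\frac12\frac d{dt}\big\{(chr_D,r_D)+(WMu_D,u_D)\big\}=(D\Phi,\eta_D)+(W\wh DG,u_D)+O(A^2).
\end{equation}
Next, test \eqref{massD} with $\chi=R\eta_D$. Since $\|\chi\|_{H^1}\lesssim A$ and $(\nabla D\Phi_b,\nabla\chi)=(D\Phi_b,\eta_D-\chi)$, we get
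\[
\frac12\frac d{dt}\|\eta_D\|_*^2=-(D\Phi_b,\eta_D-\chi)+(\wh DF,\nabla\chi)+O(A^2).
\]
Here $D\Phi_b=D\Phi+b\,\p_t\eta_D+bq$ with $\|q\|\lesssim[\eta]_m$. The terms $(D\Phi,\chi)$ and $b(q,\eta_D-\chi)$ are $O(A^2)$. Hence
\begin{equation}\label{id2}
\frac12\frac d{dt}\big\{(1-b)\|\eta_D\|_*^2+b\|\eta_D\|^2\big\}=-(D\Phi,\eta_D)+(\wh DF,\nabla\chi)+O(A^2).
\end{equation}
The term $(D\Phi,\eta_D)$, which the energy does not control, cancels in the sum of \eqref{id1} and \eqref{id2}. Summing over $D$ proves \eqref{e3}.
\end{proof}

\subsection{Recovery of the normal derivatives}

Let $w$ be a smooth tangent field and let $F_0$ be smooth. The \emph{linear problem} is \eqref{L} with
\begin{equation}\label{lin}
b=0,\qquad F=\eta w+F_0,\qquad G=g-w\cdot\nabla u .
\end{equation}
We split the unknowns into
\[
\Theta=(\Phi,\psi,u^\flat)\qquad\text{and}\qquad v=u\cdot\tau .
\]
The normal derivative of $\Theta$ can be read off from the equations. The scalar $v$ satisfies a transport equation, which we now derive. By \eqref{defs},
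\[
Mu_t+er_t=\widetilde Mu_t+\frac{e\,\Phi_t}{ch},\qquad\widetilde M=M+\frac{k\beta}c\nabla h\otimes\nabla h\ge I .
\]
Take the scalar product of \eqref{Lc} with $\tau$, use \eqref{split}, and add $(1-|N|^2)v_t$ to both sides. The added term is a combination of $u_t^\flat$. We find
\begin{equation}\label{veq}
\mu v_t+w\cdot\nabla v=(w\cdot\nabla\tau)\cdot u+g\cdot\tau+\sum_{i=0}^3c_i\cdot Z_i\Theta,\qquad\mu=\tau\cdot\widetilde M\tau+1-|N|^2\ge1,
\end{equation}
with smooth coefficients $c_i(x)$. Define
\[
\cE_m=E_m+\sum_{D\in\mathcal W_m\setminus\mathcal Z_m}\big\{\|D\Phi\|^2+\|Du^\flat\|^2+(\mu Dv,Dv)\big\},\qquad\dd_m=\|f\|_m+\|g\|_m+\|F_0\|_m .
\]
The triples $(\Phi,u^\flat,v)$ and the pairs $(r,u)$ are combinations of each other, so $\cE_m\simeq E_m+\|(r,u)\|_m^2$.

\begin{proposition}[A priori estimate]\label{prop:ap}
Let $m\ge10$. Every smooth solution of the linear problem satisfies
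\begin{gather}
\|\eta\|_{m-1}^2\le K(\cE_m+\dd_m^2),\label{a1}\\
\frac{d\cE_m}{dt}\le K(\cE_m+\dd_m^2)+C\|w\|_m^2\big(\|\eta\|_8+\|u\|_{10}\big)^2,\label{a2}
\end{gather}
where $K$ is an increasing function of $\|w(t)\|_{m-1}$.
\end{proposition}

\begin{proof}
Let $Q=\cE_m^{1/2}+\dd_m$ and $Q'=\|w\|_m(\|\eta\|_8+\|u\|_{10})$. The value of $K$ may change from line to line.

\emph{Step 1: bounds for $\eta$ and $\Theta$.} Lemma \ref{lem:tr}(ii) gives $\|G\|_{m-1}\le KQ$, so $\|\nabla\psi\|_{m-1}\le KQ$ by \eqref{Lc}. Together with \eqref{e1} and \eqref{equiv}, this yields $\|\psi\|_{m-1}\le KQ$. Now \eqref{a1} follows from \eqref{Lb}. Consequently $\|F\|_{m-1}+A_m\le KQ$, and $[J]_{m-1}\le KQ$ by \eqref{e2}.

Since $J\cdot\tau=-Z_1\Phi+(\ell+F)\cdot\tau$ and $\Div J=f-\eta_t$, we have $\|J\cdot\tau\|_{m-1}+\|\Div J\|_{m-3}\le KQ$. By \eqref{split}, \eqref{equiv} and (B),
\[
\|J\|_j\lesssim[J]_j+\|J\cdot\tau\|_j+\|\Div J\|_{j-2}+\|J\|_{j-1}.
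\]
Induction on $j\le m-1$ gives $\|J\|_{m-1}\le KQ$, and hence $\|\nabla\Phi\|_{m-1}\le KQ$. Finally, (B) and \eqref{Ld} give $\|\nabla u^\flat\|_{m-1}\lesssim\|(r,u)\|_m$. In summary,
\begin{equation}\label{Theta}
\|\Theta\|_{m-1}+\|\nabla\Theta\|_{m-1}\le KQ .
\end{equation}

\emph{Step 2: conormal words.} For $D\in\mathcal Z_m$, inequality \eqref{prod} and Lemma \ref{lem:tr}(ii) show that
\[
\|\wh DF-\eta_Dw\|+\|\wh DG+w\cdot\nabla u_D\|+\|\p_t^mG+w\cdot\nabla\p_t^mu\|\le KQ+CQ' .
\]
The principal terms $\eta_Dw$, $w\cdot\nabla u_D$ and $w\cdot\nabla\p_t^mu$ are handled by the three bounds of Lemma \ref{lem:tr}(i). Thus \eqref{e3} gives $dE_m/dt\le KQ^2+CQ'^2$.

\emph{Step 3: the remaining words.} Let $D\in\mathcal W_m\setminus\mathcal Z_m$. Each $DZ_i$ is a combination of words $D'\p_j$ with $D'\in\mathcal W_{m-1}$. By \eqref{Theta},
\[
\|D\p_t\Theta\|+\sum_i\|D(c_i\cdot Z_i\Theta)\|\le KQ .
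\]
This bounds the time derivative of $\|D\Phi\|^2+\|Du^\flat\|^2$ by $KQ^2$. Next, apply $D$ to \eqref{veq}. Using $\|[D,\mu]v_t\|\lesssim\|v\|_m$, inequality \eqref{prod} and Lemma \ref{lem:tr}(ii), we obtain
\[
\|\mu\,\p_tDv+w\cdot\nabla Dv\|\le KQ+CQ' .
\]
Testing with $Dv$ bounds the time derivative of $(\mu Dv,Dv)$ by $KQ^2+CQ'^2$. This proves \eqref{a2}.
\end{proof}

\subsection{Solution of the linear problem}

\begin{proposition}[Existence]\label{prop:ex}
Let $w$ be a smooth tangent field on $\overline\Omega\times[0,T]$, and let $f,g,F_0$ be smooth and flat. Then the linear problem \eqref{L}, \eqref{lin} has a smooth flat solution on $[0,T]$.
\end{proposition}

\begin{proof}
\emph{Step 1: regularization.} For fixed $t$, let $\Pi_y$ denote composition with the flow of $-w(\cdot,t)$ at time $y$. Thus $\Pi_0=I$ and $\p_y\Pi_yq=-w\cdot\nabla\Pi_yq$. For $0<b\le\frac12$, put
\[
B_bu=\frac{u-\Pi_bu}{b}=w\cdot\nabla\Big(\frac1b\int_0^b\Pi_yu\,dy\Big).
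\]
Consider \eqref{L} with this $b$, with $F=\eta w+F_0$ and with $G=g-B_bu$. Equation \eqref{La} and the condition $J\cdot n=0$ form the coercive Neumann problem
\[
\tfrac1b(\Phi_b,\phi)+(\nabla\Phi_b,\nabla\phi)=(\ell+F,\nabla\phi)+(f+\tfrac1b\Phi,\phi)\qquad\forall\phi\in H^1 .
\]
It determines $\eta_t=(\Phi_b-\Phi)/b\in H^j$ from $(\eta,r,u)\in H^j$. Lemma \ref{lem:ell} determines $r_t,u_t\in H^j$, since $B_b$ is bounded on $H^j$. We obtain a linear ordinary differential equation for $(\eta,r,u)$ in every $H^j$, with bounded coefficients that are strongly continuous in $t$. Its solution with zero initial value lies in all $H^j$. It is therefore smooth and flat, and it satisfies \eqref{Ld}.

\emph{Step 2: uniform bounds.} By Lemma \ref{lem:tr}(i) and (iii), $|\langle w\cdot\nabla q,q\rangle_m|\le C_w\langle q,q\rangle_m$. Gr\"onwall's inequality in $y$ gives $\langle\Pi_yu,\Pi_yu\rangle_m\le e^{2C_wy}\langle u,u\rangle_m$. The two expressions for $B_b$ and Lemma \ref{lem:tr} then imply, uniformly in $b$,
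\[
-\langle B_bu,u\rangle_m\le C_w[u]_m^2,\qquad[B_bu]_{m-1}+\|\p_t^mB_bu\|_*\le C_w[u]_m .
\]
Also, $[\eta w]_{m-1}+\|\wh D(\eta w)-\eta_Dw\|\le C_w[\eta]_{m-1}$ for $D\in\mathcal Z_m$, and $[\eta]_{m-1}$ is controlled by \eqref{e1}. Thus \eqref{e3} and Lemma \ref{lem:tr}(i) give $dE_m/dt\le C(E_m+1)$, with $C$ independent of $b$. Since $E_m(0)=0$, every $E_m$ is bounded on $[0,T]$ uniformly in $b$.

\emph{Step 3: passage to the limit.} By \eqref{e1} and \eqref{e2}, all conormal derivatives of $\eta,r,u,\psi,J$ are bounded in $L^2(\Omega\times(0,T))$. They converge weakly along a sequence $b\to0$. We have $b\eta_t\to0$ and $\|\Pi_yu-u\|\le C_wy[u]_1$, so the limit solves the linear problem. The fields $u$ and $J$ are bounded in $L^2(0,T;H(\mathrm{div}))$, so the boundary conditions pass to the limit. So does the vanishing of all time derivatives at $t=0$.

\emph{Step 4: smoothness.} Let $\cC^j$ be the space of functions all of whose conormal derivatives belong to $L^2(0,T;H^j)$. We know that $\eta,r,u,\psi,J\in\cC^0$. Suppose that they belong to $\cC^j$.

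By (A), $w\cdot\nabla u\in\cC^j$. Equations \eqref{La} and \eqref{Lc} give $\nabla\Phi,\nabla\psi\in\cC^j$, and (B) gives $\nabla u^\flat,\nabla J^\flat\in\cC^j$. Hence $\Theta,J^\flat\in\cC^{j+1}$. Equation \eqref{veq} now has the form
\[
(\p_t+\mu^{-1}w\cdot\nabla)v+c'v=H,\qquad v|_{t=0}=0,
\]
with $c'$ smooth and $H\in\cC^{j+1}$. The flow of $\p_t+\mu^{-1}w\cdot\nabla$ defines a smooth change of variables of $\overline\Omega\times[0,T]$ that preserves $t$ and turns this field into $\p_t$. It maps tangent fields to tangent fields, so it preserves $\cC^{j+1}$. Integration in $t$ gives $v\in\cC^{j+1}$.

It follows that $u$, $r$, $\eta=r_t+\psi$ and $J\cdot\tau=-Z_1\Phi+(\ell+F)\cdot\tau$ all lie in $\cC^{j+1}$. By induction, the solution lies in every $\cC^j$ and is smooth.
\end{proof}

\section{Well-posedness of the nonlinear problem}\label{sec:wp}

We allow a prescribed flux through the wall and consider \eqref{nw} with
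\begin{equation}\label{ibc}
(\eta,u)|_{t=0}=(\eta_0,u_0),\qquad u\cdot n=0,\quad\cS u\cdot n=\varphi\quad\text{on }\p\Omega .
\end{equation}
The data $\eta_0,u_0,f,g,\varphi$ are smooth, and the last three are given for all $t\ge0$. The time derivatives $\eta_j,u_j$ of a smooth solution at $t=0$ are determined recursively by
\begin{align*}
\eta_{j+1}&=\p_t^jf|_{t=0}-\Div\Big(hu_j+\cS u_j+\sum_{i=0}^j\tbinom ji\eta_iu_{j-i}\Big),\\
u_{j+1}&=\cT^{-1}\Big(\p_t^jg|_{t=0}-\nabla\eta_j-\sum_{i=0}^j\tbinom jiu_i\cdot\nabla u_{j-i}\Big).
\end{align*}
The data are called \emph{compatible} if $u_0\cdot n=0$ and $\cS u_j\cdot n=\p_t^j\varphi|_{t=0}$ on $\p\Omega$ for all $j\ge0$. This is necessary for the existence of a smooth solution.

\begin{remark}
Any $\eta_0,u_0,f,g$ with $u_0$ tangent are compatible with a suitable $\varphi$, since only the Taylor series of $\varphi$ at $t=0$ is constrained. For $\varphi=0$, the state of rest is compatible with all flat sources. This is the usual situation of waves generated inside a basin. Every state reached later by a smooth solution is again compatible.
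\end{remark}

\begin{theorem}[Well-posedness]\label{thm:wp}
Let $\Omega\subset\mathbb R^2$ be any smooth bounded domain, let $h$ be any smooth positive function on $\overline\Omega$, and assume \eqref{range}.
\begin{enumerate}
\item[(i)] For all compatible data, problem \eqref{nw}, \eqref{ibc} has a unique maximal solution $(\eta,u)\in C^\infty(\overline\Omega\times[0,T^*))$. The lifespan $T^*>0$ is bounded below in terms of $\Omega,h,\theta$ and a bound on finitely many derivatives of the data.
\item[(ii)] If $T^*<\infty$, then $\sum_{j+|\alpha|\le10}\|\p_t^j\p_x^\alpha(\eta,u)(t)\|$ is unbounded on $[0,T^*)$.
\item[(iii)] Let $\delta$ denote the difference between two smooth solutions on $[0,T]$, or between their data, and let $\mathcal D=\|\delta\eta\|_*^2+\|\delta u\|^2+\|\Div\delta u\|^2$. Then
\[
\sup_{[0,T]}\mathcal D\le C\Big(\mathcal D(0)+\int_0^T\big(\|\delta f\|^2+\|\delta g\|^2+\|\delta\varphi\|_{L^2(\p\Omega)}^2\big)dt\Big),
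\]
where $C$ depends on $\Omega,h,\theta,T$ and the maxima of $|\eta|,|u|,|\nabla u|$ for the two solutions.
\item[(iv)] If a sequence of compatible data converges in $C^\infty$ to given data, and $T<T^*$, then the corresponding solutions eventually exist on $[0,T]$ and converge to $(\eta,u)$ in $C^\infty(\overline\Omega\times[0,T])$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\vartheta$ solve $\vartheta-\Delta\vartheta=0$, $\p_n\vartheta=\varphi$, and put $F_0=-\nabla\vartheta$. Then $F_0$ is smooth, it is flat if $\varphi$ is flat, and $\|F_0\|+\|\Div F_0\|\lesssim\|\varphi\|_{L^2(\p\Omega)}$. After $f$ is replaced by $f+\Div F_0$, our problem becomes \eqref{L}, \eqref{lin} with $w=u$.

\emph{Step 1: stability and uniqueness.} Let $(\eta,u)$ and $(\eta',u')$ be two solutions. Their difference solves \eqref{L} with $b=0$ and
\[
F=(\delta\eta)u+\eta'\delta u+\delta F_0,\qquad G=\delta g-u\cdot\nabla\delta u-\delta u\cdot\nabla u' .
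\]
For this difference, $E_0\simeq\mathcal D$. Inequality \eqref{e3} with $m=0$, Lemma \ref{lem:tr}(i) and Gr\"onwall's inequality give (iii), and hence uniqueness.

\emph{Step 2: the iteration.} By Borel's lemma, there is a smooth $U^0=(\eta^0,u^0)$ whose time derivatives at $t=0$ are $(\eta_j,u_j)$. We take it of the form $\sum_j\chi_j(t)(\eta_j,u_j)t^j/j!$ with cut-off functions $\chi_j$, so that $u^0$ is tangent for all $t$.

Suppose that $U^i=(\eta^i,u^i)$ is smooth, that $u^i$ is tangent, and that $U^i-U^0$ is flat. By compatibility, $U^0$ solves the linear problem with $w=u^i$ up to flat errors in the equations and in the flux condition. The boundary error can be absorbed in $F_0$ as above. Proposition \ref{prop:ex} therefore gives an exact solution $U^{i+1}$ of that linear problem on $[0,1]$, with $U^{i+1}-U^0$ flat. Let $\cE_m^i$ be the energy of $U^i$. Its initial value does not depend on $i$.

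\emph{Step 3: bounds on a fixed time interval.} Put $\bar E=\cE_{10}^0(0)+1$. If $\cE_{10}^i\le\bar E$ on $[0,T]$, then \eqref{a1} and \eqref{a2} give
\[
\frac{d\cE_{10}^{i+1}}{dt}\le C_{\bar E}\,(\cE_{10}^{i+1}+1),
\]
with a constant independent of $i$. Hence, for some $T>0$, we have $\cE_{10}^i\le\bar E$ on $[0,T]$ for all $i$. In particular, $\|\eta^i\|_8+\|u^i\|_{10}$ is bounded there.

Let $m\ge11$, and suppose that $\cE_{m-1}^i$ is bounded on $[0,T]$ uniformly in $i$. Then the factor $K$ in \eqref{a2} is bounded, and
\[
\frac{d\cE_m^{i+1}}{dt}\le C\,(\cE_m^{i+1}+\cE_m^i+1).
\]
By induction on $i$, we get $\cE_m^i\le C'e^{C't}$ for a suitable $C'$. So all the energies are bounded on the same interval, and by \eqref{a1} the sequence $U^i$ is bounded in $C^\infty(\overline\Omega\times[0,T])$.

\emph{Step 4: convergence.} Let $\mathcal D_i$ be the energy $E_0$ of $U^{i+1}-U^i$. As in Step 1, $d\mathcal D_i/dt\le C(\mathcal D_i+\mathcal D_{i-1})$ and $\mathcal D_i(0)=0$. Thus $\mathcal D_i\le C^{i+1}/i!$ on $[0,T]$, with a larger $C$. The sequence $U^i$ converges in the energy norm and, being bounded in $C^\infty$, also in $C^\infty$. The limit is a smooth solution.

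\emph{Step 5: continuation.} Apply Proposition \ref{prop:ap} to the maximal solution, with $w=u$. If $\|\eta\|_8+\|u\|_{10}$ is bounded on a finite interval, then \eqref{a2} bounds successively $\cE_{10},\cE_{11},\dots$ on that interval. The solution then extends smoothly to the endpoint, where it is compatible, and it can be continued. This proves (ii). Moreover, \eqref{a1} and \eqref{a2} give $d\cE_{10}/dt\le\Psi(\cE_{10}+\dd_{10}^2)$ for an increasing function $\Psi$. Both $\cE_{10}(0)$ and $\dd_{10}$ are controlled by finitely many derivatives of the data, so the lower bound in (i) follows.

\emph{Step 6: continuity.} Let $L$ be the maximum of $\|\eta\|_8+\|u\|_{10}$ on $[0,T]$. For each perturbed solution, consider the largest interval in $[0,T]$, starting at $0$, on which it exists and this quantity is at most $L+1$. On these intervals, all norms are uniformly bounded, as in Step 5. By (iii) and interpolation, the difference from $(\eta,u)$ tends to zero in every $H^j$, uniformly in time. By the equations, so do its time derivatives. The quantity is therefore eventually at most $L+\frac12$. By Step 5, the interval is then all of $[0,T]$, which proves (iv).
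\end{proof}

\begin{remark}
The same proof applies when $\Omega$ is an interval, with $\tau=0$ and no unknown $v$. For a flat bottom and $\varphi=0$, the boundary conditions are then the conditions $u=u_{xx}=0$ of \cite{MM}.
\end{remark}

\section{The effect of the boundary conditions}\label{sec:ip}

We now replace \eqref{flux} by \eqref{bcs} or \eqref{bce}, and show that the stability asserted in Theorem \ref{thm:wp}(iii) is lost, however many derivatives of the data one is willing to use.

\begin{theorem}[Ill-posedness]\label{thm:ip}
Assume \eqref{range}, and consider one of the following cases:
\begin{enumerate}
\item[(a)] the conditions \eqref{bcs} with $\sigma\in[0,1]$, $\sigma\neq\sigma_*$, and an angle $\alpha\in(0,\pi/2)$;
\item[(b)] the conditions \eqref{bce}, and an angle $\alpha\in(0,\pi/3)$.
\end{enumerate}
There is $p_0>0$, depending only on $\theta$, $\alpha$ and the boundary conditions, with the following property. Suppose that at some $x_0\in\p\Omega$ we have $0<|\nabla h(x_0)|<p_0$, and that $\nabla h(x_0)$ makes the angle $\alpha$ with the wall. Then there are times $t_j\to0$ and smooth solutions $(\eta^j,u^j)$ of \eqref{nw} on $\overline\Omega\times[0,t_j]$, with sources $(f^j,g^j)$, which satisfy the boundary conditions, vanish near $t=0$, and obey
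\[
\|(\eta^j,u^j)\|_{C^l}\to0,\qquad\frac{\|u^j(t_j)\|}{\|(f^j,g^j)\|_{C^l}}\to\infty\qquad\text{for every }l .
\]
Here $C^l=C^l(\overline\Omega\times[0,t_j])$. The same holds for the equations linearized about the state of rest.
\end{theorem}

The normal to a smooth bounded domain takes every direction. Hence, if the bottom is a plane with a small nonzero slope, the hypothesis holds with $\alpha=\pi/4$ in \emph{every} basin.

\subsection{A growing wave trapped at the wall}

The system is invariant under rotations and under the scaling that multiplies $x,h,\eta$ by $L$ and $t,u$ by $\sqrt L$. This scaling preserves slopes. We may thus assume that $x_0=0$, that $h(x_0)=1$, and that the $x_2$-axis points along the inward normal. Write $\nabla h(x_0)=p=(p_1,p_2)$ and $\varrho=|p|$. The direction of $p$ is fixed, $p_1p_2\ne0$, and $\varrho$ will be small. In case (b), $p_2^2<3p_1^2$.

With $\eta=r_t+\psi$, the unforced equations linearized about rest become a system for $V=(r,u,\psi)$:
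\begin{equation}\label{V}
r_{tt}+\psi_t-\Delta\Phi+\Div\ell=0,\qquad Mu_t+er_t+\nabla\psi=0,\qquad\Div u+\frac{\theta h\,u\cdot\nabla h-r}{dh^2}=0 .
\end{equation}
Using the last equation, the second condition in \eqref{bcs}, multiplied by $dh$, takes the form $\p_nr-\nu h\,\p_n(u\cdot\nabla h)+\dots=0$. The dots are linear in $(r,u)$, and $\nu=\theta-d\sigma$. In case (a), we have
\[
\nu\ge\theta^2/2>0,\qquad c\nu-\beta=a(\sigma-\sigma_*)\ne0 .
\]
In case (b), the second condition is $\p_n(r_t+\psi)=0$, and we set $\nu=0$. Again $c\nu\ne\beta$.

Freeze the coefficients at $x_0$ and keep the leading terms of each equation. In variables $(T,X,Y)$ with $Y>0$, we obtain
\begin{equation}\label{frozen}
r_{TT}-\Delta(cr-\beta p\cdot u)=0,\qquad(I+\kappa p\otimes p)u_T+kp\,r_T+\nabla\psi=0,\qquad\Div u=0 .
\end{equation}
We write this as $\cL_0V=0$. The boundary operator $\cB_0V$ is the trace at $Y=0$ of $\big(u_2,\p_Y(r-\nu p\cdot u)\big)$ in case (a), and of $(u_2,\p_T\p_Yr)$ in case (b).

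Look for solutions proportional to $e^{\lambda T+iX+izY}$ with $\lambda\ne0$. Put
\[
\delta(z)=p_2-p_1z,\qquad P(z)=1+z^2+\kappa\delta(z)^2,\qquad P_\nu(z)=P(z)+\nu k\delta(z)^2 .
\]
The last equation in \eqref{frozen} says that $u=A(-z,1)$ for a scalar $A$, so that $p\cdot u=A\delta$. The second one can be solved for $\psi$ if and only if $AP+k\delta r=0$, and it then determines $\psi$. Inserting this into the first equation, we see that a nonzero solution exists if and only if
\begin{equation}\label{disp}
\Lambda P(z)=(1+z^2)\big(cP(z)+\beta k\delta(z)^2\big),\qquad\Lambda=-\lambda^2 .
\end{equation}
When \eqref{disp} holds, we may take $r=P$ and $A=-k\delta$. This gives an amplitude $V(\lambda,z)$, polynomial in $(\lambda,z)$, with $u_2=-k\delta$ and $r-\nu p\cdot u=P_\nu$. Given two roots $z_1,z_2$ of \eqref{disp}, the boundary values of the two solutions form a matrix that equals, up to nonzero factors in its rows,
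\begin{equation}\label{Bmat}
\begin{pmatrix}\delta(z_1)&\delta(z_2)\\z_1P_\nu(z_1)&z_2P_\nu(z_2)\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:mode}
If $\varrho>0$ is small enough, there is $\lambda_0$ with $\Re\lambda_0>0$ and the following property. Near $\lambda_0$, equation \eqref{disp} has two distinct analytic roots $z_1(\lambda),z_2(\lambda)$ with positive imaginary parts and with $\delta(z_j)\ne0$, and the determinant of \eqref{Bmat} has an isolated zero at $\lambda_0$.
\end{lemma}

\begin{proof}
We use the root $z_1$, with $|z_1|\le\frac12$, as a parameter. Solving \eqref{disp} for $\Lambda$ gives $\Lambda=\Lambda(z_1)$, where
\begin{equation}\label{Lam}
\Lambda(z)=(1+z^2)\Big(c+\frac{\beta k\delta(z)^2}{P(z)}\Big)=c(1+z^2)+\beta k\delta(z)^2+O(\varrho^4)
\end{equation}
uniformly in this disc. For $p=0$, the roots of \eqref{disp} are $\pm z_1$ and $\pm i$. Hence there is a simple root $z_2=i+O(\varrho^2)$, analytic in $z_1$. Write $\delta_j=\delta(z_j)$. Then $\delta_2=p_2-ip_1+O(\varrho^3)$, so $|\delta_2|\simeq\varrho$.

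Let $q=1+z_2^2=O(\varrho^2)$. Equation \eqref{disp} reads $(\Lambda-cq)P(z_2)=\beta kq\delta_2^2$, so $P(z_2)=O(\varrho^4)$. It follows that $q=-\kappa\delta_2^2+O(\varrho^4)$, and then that
\begin{equation}\label{P2}
P(z_2)=-\beta k\kappa\,\delta_2^4/\Lambda+O(\varrho^6).
\end{equation}
The determinant of \eqref{Bmat} equals $-\delta_2P_\nu(z_1)\big(z_1-\Xi(z_1)\big)$, where
\[
\Xi(z_1)=\frac{\delta_1z_2P_\nu(z_2)}{\delta_2P_\nu(z_1)}
\]
is analytic and $O(\varrho^2)$ in the disc. By Rouch\'e's theorem, the determinant has exactly one zero $z_1$ there, and $z_1=O(\varrho^2)$. At this zero, $\delta_1=p_2+O(\varrho^3)$, $P_\nu(z_1)=1+O(\varrho^2)$ and $\Lambda=c+O(\varrho^2)$. Substituting these and \eqref{P2} into $z_1=\Xi(z_1)$, we find
\begin{align*}
z_1&=\nu k\,(p_1p_2+ip_2^2)+O(\varrho^4)&&\text{in case (a)},\\
z_1&=-i\,\frac{\beta k\kappa}c\,p_2(p_2-ip_1)^3+O(\varrho^6)&&\text{in case (b)} .
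\end{align*}
In case (b), this gives $\Im z_1=(\beta k\kappa/c)\,p_2^2(3p_1^2-p_2^2)+O(\varrho^6)$. So in both cases $\Im z_1>0$ for small $\varrho$, and $\Re z_1=\nu kp_1p_2+O(\varrho^4)$.

On the vertical segment from $\Re z_1$ to $z_1$, formula \eqref{Lam} and Cauchy's estimate give
\[
\Re\Lambda'(z)=2c\Re z_1-2\beta kp_1p_2+O(\varrho^4)=2k(c\nu-\beta)p_1p_2+O(\varrho^4).
\]
For small $\varrho$, this has a fixed nonzero sign. Since $\Lambda$ is real on the real axis,
\[
\Im\Lambda(z_1)=\int_0^{\Im z_1}\Re\Lambda'(\Re z_1+iy)\,dy\ne0 .
\]
Therefore $-\Lambda(z_1)$ has a square root $\lambda_0$ with $\Re\lambda_0>0$. Finally, $\Lambda'(z_1)\neq0$, so $z_1$ is an analytic and locally invertible function of $\lambda$ near $\lambda_0$.
\end{proof}

\subsection{Construction of unstable solutions}

Let $\mathcal P$ be the space of vector functions
\[
e^{\lambda_0T+iX}\sum_{j=1,2}e^{iz_j(\lambda_0)Y}\pi_j(T,Y)
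\]
with polynomial $\pi_j$. By Lemma \ref{lem:mode}, there is $V_*\in\mathcal P$ with constant $\pi_j$ such that $\cL_0V_*=0$ and $\cB_0V_*=0$, and whose velocity component does not vanish identically.

\begin{lemma}\label{lem:solve}
For every $H\in\mathcal P$ and every $\mathbb C^2$-valued polynomial $\pi(T)$, there is $V\in\mathcal P$ with $\cL_0V=H$ and $\cB_0V=\pi(T)e^{\lambda_0T+iX}$.
\end{lemma}

\begin{proof}
With $\p_X$ replaced by $i$, the operator $\cL_0$ is a square matrix of constant-coefficient operators in $(T,Y)$. Its determinant is not zero, since the symbol is invertible whenever $\lambda\neq0$ and \eqref{disp} fails. A nonzero scalar operator with constant coefficients maps the polynomial multiples of an exponential onto themselves. By Cramer's rule, $\cL_0\mathcal P=\mathcal P$. We may therefore assume that $H=0$.

Write $\pi(T)e^{\lambda_0T}$ as the residue at $\lambda_0$ of $\wh\pi(\lambda)e^{\lambda T}$, with $\wh\pi$ rational. Let $B(\lambda)$ be the matrix of boundary values of the two exponential solutions. By Lemma \ref{lem:mode}, $(a_1,a_2)=B^{-1}\wh\pi$ is meromorphic near $\lambda_0$. The residue at $\lambda_0$ of
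\[
\sum_{j=1,2}a_j(\lambda)\,V(\lambda,z_j(\lambda))\,e^{\lambda T+iX+iz_j(\lambda)Y}
\]
belongs to $\mathcal P$ and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ip}]
\emph{Step 1: formal solution.} Near $x_0$, let $y_1$ be the arclength along the wall and $y_2$ the distance to it. These coordinates agree with $(x_1,x_2)$ to first order at $x_0$. We keep Cartesian components for $u$. For small $\varepsilon>0$, put
\[
(T,X,Y)=(t,y_1,y_2)/\varepsilon,\qquad\omega=y_1/\sqrt\varepsilon .
\]
We treat $\omega$ and $X$ as independent variables, so that $\varepsilon\p_{y_1}$ becomes $\p_X+\sqrt\varepsilon\,\p_\omega$. Multiply each equation in \eqref{V} and each boundary condition by $\varepsilon$ raised to its order. Then expand the coefficients in Taylor series in $(y_1,y_2)=(\sqrt\varepsilon\,\omega,\varepsilon Y)$. This yields formal series
\[
\sum_{j\ge0}\varepsilon^{j/2}\cL_j,\qquad\sum_{j\ge0}\varepsilon^{j/2}\cB_j,
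\]
whose leading terms are, up to signs, the operators $\cL_0$ and $\cB_0$ above. The other terms are differential operators with coefficients polynomial in $(\omega,Y)$. They preserve finite sums of products of a function in $C_c^\infty(-1,1)$ of $\omega$ with an element of $\mathcal P$.

Take $V_0=\phi(\omega)V_*$ with a nonzero real $\phi\in C_c^\infty(-1,1)$. By Lemma \ref{lem:solve}, we can solve successively, within this class,
\[
\cL_0V_j=-\sum_{i=1}^j\cL_iV_{j-i},\qquad\cB_0V_j=-\sum_{i=1}^j\cB_iV_{j-i}.
\]

\emph{Step 2: truncation.} Fix an integer $l$ and a large integer $m$. Let $V^\varepsilon$ be the real part of $\sum_{j<2m}\varepsilon^{j/2}V_j$, multiplied by a fixed cut-off in $y_2$ that equals one near the wall. Define $t_\varepsilon$ by
\[
e^{\Re\lambda_0\,t_\varepsilon/\varepsilon}=\varepsilon^{-m}.
\]
Then $t_\varepsilon\to0$, and $T=O(|\log\varepsilon|)$ for $t\le t_\varepsilon$.

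Each $V_j$ decays exponentially in $Y$. By Taylor's formula, the errors made by $V^\varepsilon$ in the scaled equations and boundary conditions are $O\big(\varepsilon^m(1+T)^Ce^{\Re\lambda_0T}\big)$, where $C$ depends on $m$. Each further derivative costs a factor $\varepsilon^{-1}$. On $[0,t_\varepsilon]$, these errors are thus $O(\varepsilon^{-l-1})$ in $C^l$.

\emph{Step 3: return to the original unknowns.} Let $u$ be the velocity component of $V^\varepsilon$, and let $\eta=r_t+\psi$. By Lemma \ref{lem:alg}, the errors made by $(\eta,u)$ in the linearization of \eqref{nw}, and in the boundary conditions, are combinations of the errors of Step 2 and a fixed number of their derivatives.

We remove the boundary errors as follows, after extending them into $\Omega$. An error $\phi_1$ in $u\cdot n$ is removed by subtracting $\phi_1N$ from $u$. A remaining error $\phi_2$ in the second condition is removed by subtracting $\rho^2\phi_2N/(2h)$ from $u$ in case (a), and by adding $\rho\phi_2$ to $\eta$ in case (b). Finally, we multiply $(\eta,u)$ by a smooth function of $T$ that vanishes for $T\le\frac12$ and equals one for $T\ge1$. This preserves the boundary conditions, and it creates errors only where $e^{\Re\lambda_0T}$ is bounded.

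We have obtained an exact solution of the linearized problem, vanishing near $t=0$, with sources $(f,g)$. There is a number $C_0$, independent of $l$ and $m$, such that for $m>C_0+1$ and small $\varepsilon$,
\begin{equation}\label{final}
\|(f,g)\|_{C^l}\le\varepsilon^{-l-C_0},\qquad\|(\eta,u)\|_{C^{l+1}}\le\varepsilon^{-m-l-C_0},\qquad\|u(t_\varepsilon)\|\ge\varepsilon^{1-m}.
\end{equation}
For the last bound, note that the velocity component of $\Re V_0$ has $L^2$ norm comparable to $\varepsilon^{3/4-m}$ at time $t_\varepsilon$. The other terms of $V^\varepsilon$ are smaller by a factor $\varepsilon^{1/2}|\log\varepsilon|^C$, and the boundary corrections are $O(\varepsilon^{-C_0})$.

\emph{Step 4: conclusion.} Take $m\ge l+C_0+2$, and multiply the solution and the sources by $\varepsilon^{3m}$. The new solution tends to zero in $C^{l+1}$. Its quadratic terms $\Div(\eta u)$ and $(u\cdot\nabla)u$ are $O(\varepsilon^{4m-2l-2C_0})$ in $C^l$, which is smaller than the bound $\varepsilon^{3m-l-C_0}$ for the sources. Adding them to the sources gives an exact solution of \eqref{nw}. For both the linearized and the nonlinear equations, \eqref{final} yields
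\[
\frac{\|u(t_\varepsilon)\|}{\|(f,g)\|_{C^l}}\ge\tfrac12\,\varepsilon^{\,l+C_0+1-m}\to\infty .
\]
Taking $l=j$ and $\varepsilon=\varepsilon_j$ sufficiently small gives the required sequences.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem \ref{thm:ip}, existence or uniqueness must fail for the linearized problem. Suppose that for some $T>0$ all smooth flat sources on $[0,T]$ gave smooth flat solutions, and that these were unique on every interval $[0,t]$. The closed graph theorem would give $\sup_t\|u\|\le C\|(f,g)\|_{C^l(\overline\Omega\times[0,T])}$ for some $l$. Extend $(f^j,g^j)$ by zero to $t<0$, and then beyond $t_j$ by Seeley's extension operator \cite{See}. This increases their $C^l$ norms by a bounded factor, and we reach a contradiction.
\end{remark}

\begin{remark}
The growth rate of the trapped wave is $\Re\lambda_0$ times its wavenumber. The proof of Lemma \ref{lem:mode} shows that $\Re\lambda_0$ is of order $\varrho^4$ in case (a) and of order $\varrho^6$ in case (b). Over gentle slopes, the growth is therefore very slow at moderate wavenumbers, although it is unbounded as the wavenumber increases.
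\end{remark}

\section{Conclusions}\label{sec:con}

Nwogu's original equations define a locally well-posed evolution in every smooth basin with a smooth bottom of positive depth, provided that both the normal velocity and the normal mass flux vanish at the wall. No regularizing term and no mild-slope assumption are needed. The Neumann conditions that replace the flux condition over a flat bottom cannot be carried over to a general variable bottom, because they admit waves trapped at the wall whose growth rate is proportional to the wavenumber.

The existence theorem is local in time and concerns smooth data, and its constants depend on the scaling of the equations. We have not treated global existence, estimates that are uniform in the long-wave limit, basins with corners, inflow boundaries, or the range $\theta\ge\frac23$, in which the weight $W$ is no longer positive.

\end{document}
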